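# Min-max principles for rational operator functions: a short proof by counting

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Engström, Langer and Tretter on the eigenvalues of rational operator functions with several real poles. A single compactness argument shows that all min-max values of the generalized Rayleigh functional are attained, including those that fall on a pole. The variational principles, the spectral gaps, the bounds on the index shifts and the accumulation criterion then follow by counting dimensions. The same count yields exact formulas for the index shifts and for the numbers of eigenvalues, without any closed range assumption.

## 1. Introduction

The response of a dispersive material depends on the frequency. For lossless photonic crystals with Lorentz permittivity, this dependence leads to operator functions

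$$
\mathcal S(\lambda)=A-\lambda-\sum_{\ell=1}^L\frac{\Gamma_\ell}{c_\ell-\lambda},\qquad \operatorname{dom}\mathcal S(\lambda)=\operatorname{dom}A,\qquad \lambda\in\mathbb C\setminus\{c_1,\dots,c_L\}. \tag{1.1}
$$

The main theorem of Engström, Langer and Tretter [ELT, Theorem 4.6, with Proposition 4.1] describes all eigenvalues of $\mathcal S$ by min-max principles with shifted indices. It also bounds the shifts and identifies the poles at which eigenvalues accumulate. The one pole case is [ELT, Theorem 3.9].

Non-linear min-max principles go back to Duffin [Duf], and shifted indices appear in [VW], [BEL]. The proof in [ELT] has three separate ingredients: the general variational principle of Eschwé and M. Langer [EL], perturbation theory for a block operator linearization, and block estimates near the poles. Among related treatments, [JLT] relies on [EL], while [LS] uses Krein space methods. The most elementary earlier approach to the min-max formula that we know follows the eigenvalues of the operators $\mathcal S(\lambda)$ as curves in $\lambda$ (see e.g. [Sol] and the survey [LV]). It needs the linear min-max principle and the continuity of these curves. To reach the full theorem, one must also analyze their limits at the poles.

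In the present proof, one lemma handles the poles and the intervals between them together: *the min-max values are attained*. Consequently, the number of these values that are $\le\lambda$, or $<\lambda$, is the number of non-positive, or negative, eigenvalues of $\mathcal S(\lambda)$. Subtracting the two counts gives the variational principle. The same two counts at the poles give the remaining assertions. We use no linearization, no eigenvalue curves and no earlier min-max theorem. Apart from elementary compactness, we need only the spectral theorem and the textbook facts on bounded perturbations recalled in Section 2. One auxiliary bound in [ELT] can fail as printed when a pole is negative; Remark 3.4 gives a counterexample and the correct forms.

Several of the ideas have predecessors. The compactness argument is the direct method of the calculus of variations. Kostić and Voss [KV] deduce inertia counts from min-max principles, and we argue in the opposite direction. It is noted in [JLT, Section 2] that the surplus inf-sup values lie at or beyond the end-points. For residues of finite rank, eigenvalues between poles were located and counted in [Vos], [MV], and the idea of a reduced problem on the kernel of the residue comes from that line of work. It is also familiar from the monotone convergence of forms [Sim].

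Section 2 contains the compactness lemma, and Section 3 completes the proof of the theorem. Sections 4 and 5 briefly treat the two-sided estimates and the index shift of a photonic crystal.

We use the following notation. For a self-adjoint operator $T$, let $\mathcal L_I(T)$ be its spectral subspace for $I\subset\mathbb R$, and put

$$
N(T,\mu):=\dim\mathcal L_{(-\infty,\mu]}(T),\qquad N_-(T):=\dim\mathcal L_{(-\infty,0)}(T).
$$

Dimensions, ranks and cardinalities take values in $\mathbb N_0\cup\{\infty\}$. A point $\lambda$ other than a pole belongs to $\sigma(\mathcal S)$ if $0\in\sigma(\mathcal S(\lambda))$, and to $\rho(\mathcal S)$ otherwise. Its multiplicity as an eigenvalue of $\mathcal S$ is $\dim\ker\mathcal S(\lambda)$.

## 2. Operator theoretic framework

Our hypotheses are those of [ELT].

**Assumption (A).** The operator $A$ is self-adjoint in a separable complex Hilbert space $\mathcal H$, is bounded from below, and has compact resolvent. The operators $\Gamma_1,\dots,\Gamma_L$ are bounded, non-negative and non-zero, and $-\infty=c_0<c_1<\dots<c_L<c_{L+1}=+\infty$.

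Let $\mathfrak a$ be the quadratic form of $A$, with domain $\mathcal D:=\operatorname{dom}|A|^{1/2}$, and let $\Delta_\ell:=(c_{\ell-1},c_\ell)$ for $\ell=1,\dots,L+1$. As a bounded perturbation of $A$, each $\mathcal S(\lambda)$ has compact resolvent. For real $\lambda$ it is self-adjoint and bounded from below, with form domain $\mathcal D$ (see [Kat]) and form

$$
\mathfrak s(\lambda)[u]=\mathfrak a[u]-\lambda\|u\|^2-\sum_{i=1}^L\frac{(\Gamma_iu,u)}{c_i-\lambda}.
$$

For $u\in\mathcal D\setminus\{0\}$, this scalar function is continuous and strictly decreasing on each $\Delta_\ell$. The *generalized Rayleigh functional* $p_\ell(u)\in[c_{\ell-1},c_\ell]$ is its zero in $\Delta_\ell$, if there is one. Otherwise we set $p_\ell(u):=c_{\ell-1}$ if the function is negative on $\Delta_\ell$, and $p_\ell(u):=c_\ell$ if it is positive. Thus $p_\ell$ is invariant under scaling of $u$, and

$$
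\operatorname{sign}\big(p_\ell(u)-\lambda\big)=\operatorname{sign}\mathfrak s(\lambda)[u],\qquad\lambda\in\Delta_\ell. \tag{2.1}
$$

We say that a condition holds *on* a subspace if it holds for all non-zero vectors of that subspace. The first lemma is the classical law of inertia, often called Glazman's lemma.

**Lemma 2.1.** *Let $T$ be self-adjoint and bounded from below, with form $\mathfrak t$. Then $N(T,0)$ is the largest dimension of a subspace of $\operatorname{dom}\mathfrak t$ on which $\mathfrak t\le0$. The same holds for $N_-(T)$ and the condition $\mathfrak t<0$.*

*Proof.* In either case, the corresponding spectral subspace lies in $\operatorname{dom}T$ and satisfies the condition. No non-zero vector orthogonal to it satisfies the condition. Hence the orthogonal projection onto it is injective on every competing subspace. ∎

**Lemma 2.2.** *Assume* (A), *let $\ell\in\{1,\dots,L+1\}$, and let $k\in\mathbb N$, $k\le\dim\mathcal H$. Then the maxima and the minimum in*

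$$
m_{\ell,k}:=\min_{\substack{\mathcal L\subset\mathcal D\\ \dim\mathcal L=k}}\ \max_{\substack{u\in\mathcal L\\ u\neq0}}\ p_\ell(u)\ \in[c_{\ell-1},c_\ell] \tag{2.2}
$$

*are attained.*

*Proof.* On the unit sphere of a finite-dimensional subspace, the sets $\{p_\ell<\lambda\}$ and $\{p_\ell>\lambda\}$, $\lambda\in\Delta_\ell$, are open by (2.1). So $p_\ell$ is continuous there and has a maximum.

Let $m$ be the infimum of these maxima. If $m=c_\ell$, every $\mathcal L$ is a minimizer. Otherwise let $\lambda\in(m,c_\ell)$. Then

$$
K_\lambda:=\{u\in\mathcal D:\ \|u\|=1,\ p_\ell(u)\le\lambda\}
$$

is compact in $\mathcal H$. To see this, take an orthonormal eigenbasis $(e_i)$ of $\mathcal S(\lambda)$ with eigenvalues $\mu_1\le\mu_2\le\cdots$. By (2.1), $K_\lambda$ consists of the unit vectors $u\in\mathcal H$ with

$$
\sum_i(\mu_i-\mu_1)\,|(u,e_i)|^2\le-\mu_1 .
$$

This set is closed by Fatou's lemma. If $\dim\mathcal H=\infty$, then $\mu_i\to\infty$, so the tails $\sum_{i\ge n}|(u,e_i)|^2$ tend to zero uniformly on it. Compactness follows.

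Now consider

$$
F_\lambda:=\Big\{(u_1,\dots,u_k)\in\mathcal H^k:\ \sum_{i=1}^k x_iu_i\in K_\lambda\ \text{ for all unit vectors }x\in\mathbb C^k\Big\}.
$$

This is a closed subset of $K_\lambda^k$, hence compact. Its elements are the orthonormal bases of the $k$-dimensional subspaces of $\mathcal D$ on which $p_\ell\le\lambda$. It is non-empty because $\lambda>m$. The sets $F_\lambda$ decrease as $\lambda\searrow m$, so they have a common element. On the span of this element we have $p_\ell\le m$. ∎

## 3. Multi-pole case: variational principles

For a condition on vectors $u$, let $d\{\text{condition}\}$ be the supremum of the dimensions of the finite-dimensional subspaces of $\mathcal D$ on which it holds. The values $m_{\ell,k}$ are non-decreasing in $k$. Since both extrema in (2.2) are attained,

$$
\#\{k:m_{\ell,k}\le t\}=d\{p_\ell(u)\le t\},\qquad \#\{k:m_{\ell,k}<t\}=d\{p_\ell(u)<t\} \tag{3.1}
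$$

for every $t$ in the *closed* interval $[c_{\ell-1},c_\ell]$.

### 3.1. Spectral properties of $\mathcal S$

We first evaluate (3.1) at interior points.

**Proposition 3.1.** *Assume* (A). *Then $\sigma(\mathcal S)$ consists of real eigenvalues, and for $\lambda\in\Delta_\ell$,*

$$
\#\{k:m_{\ell,k}\le\lambda\}=N(\mathcal S(\lambda),0)<\infty,\qquad \#\{k:m_{\ell,k}<\lambda\}=N_-(\mathcal S(\lambda)). \tag{3.2}
$$

*In particular, $\lambda$ occurs exactly $\dim\ker\mathcal S(\lambda)$ times in the sequence $(m_{\ell,k})_k$.*

*Proof.* Every point of $\sigma(\mathcal S)$ is an eigenvalue, since $\mathcal S(\lambda)$ has compact resolvent. It is real because

$$
\operatorname{Im}(\mathcal S(\lambda)u,u)=-\operatorname{Im}\lambda\,\Big(\|u\|^2+\sum_{i=1}^L\frac{(\Gamma_iu,u)}{|c_i-\lambda|^2}\Big).
$$

Formulas (3.2) follow from (3.1), (2.1) and Lemma 2.1. Their difference gives the last claim. ∎

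Next we evaluate (3.1) at the end-points. Put

$$
\kappa_\ell:=\#\{k:m_{\ell,k}=c_{\ell-1}\},\qquad n_\ell:=\#\{k:m_{\ell,k}\in\Delta_\ell\}. \tag{3.3}
$$

For $\ell=1,\dots,L$, the regular part of $\mathfrak s$ at $c_\ell$ is

$$
\mathfrak r_\ell[u]:=\mathfrak a[u]-c_\ell\|u\|^2-\sum_{i\ne\ell}\frac{(\Gamma_iu,u)}{c_i-c_\ell},\qquad u\in\mathcal D.
$$

**Proposition 3.2.** *Assume* (A). *Then $\kappa_1=0$ and $\kappa_{L+1}+n_{L+1}=\dim\mathcal H$. For $\ell=1,\dots,L$,*

$$
\kappa_{\ell+1}=d\{\Gamma_\ell u=0,\ \mathfrak r_\ell[u]\le0\}, \tag{3.4}
$$

$$
\kappa_\ell+n_\ell=\operatorname{rank}\Gamma_\ell+d\{\Gamma_\ell u=0,\ \mathfrak r_\ell[u]<0\}. \tag{3.5}
$$

*Proof.* By (3.1),

$$
\kappa_\ell=d\{p_\ell(u)=c_{\ell-1}\},\qquad \kappa_\ell+n_\ell=d\{p_\ell(u)<c_\ell\}.
$$

Since $\mathfrak s(\lambda)[u]\to\pm\infty$ as $\lambda\to\mp\infty$, we always have $p_1(u)>-\infty$ and $p_{L+1}(u)<+\infty$. This proves the first two claims.

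If $\Gamma_\ell u\ne0$, then $(\Gamma_\ell u,u)>0$. In this case $\mathfrak s(\lambda)[u]$ tends to $-\infty$ as $\lambda\nearrow c_\ell$ and to $+\infty$ as $\lambda\searrow c_\ell$. If $\Gamma_\ell u=0$, it decreases strictly through the value $\mathfrak r_\ell[u]$ at $c_\ell$. Therefore

$$
\begin{aligned}
p_{\ell+1}(u)=c_\ell&\iff\Gamma_\ell u=0\ \text{ and }\ \mathfrak r_\ell[u]\le0,\\
p_\ell(u)<c_\ell&\iff\Gamma_\ell u\ne0\ \text{ or }\ \mathfrak r_\ell[u]<0.
\end{aligned}
$$

The first line gives (3.4). By the second, $p_\ell<c_\ell$ on $\mathcal L$ if and only if $\mathfrak r_\ell<0$ on $\mathcal L\cap\ker\Gamma_\ell$. Since

$$
\dim\mathcal L=\dim\Gamma_\ell\mathcal L+\dim(\mathcal L\cap\ker\Gamma_\ell),
$$

we obtain "$\le$" in (3.5). Conversely, take any finite-dimensional subspace of $\mathcal D\cap\ker\Gamma_\ell$ on which $\mathfrak r_\ell<0$, and any finite $r\le\operatorname{rank}\Gamma_\ell$. As $\mathcal D$ is dense, it contains $r$ vectors with linearly independent images under $\Gamma_\ell$. Adjoining them raises the dimension by $r$ and leaves the intersection with $\ker\Gamma_\ell$ unchanged. This gives "$\ge$". ∎

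### 3.2. Variational principles

We can now read off the theorem. For $\ell=1,\dots,L$, let $P_\ell$ and $Q_\ell$ be the orthogonal projections onto $\mathcal L_{(-\infty,c_\ell]}(A)$ and $\ker\Gamma_\ell$, and put

$$
G_\ell(\lambda):=\sum_{i>\ell}\frac{\Gamma_i}{c_i-\lambda}.
$$

**Theorem 3.3.** *Assume* (A). *Then the spectrum of $\mathcal S$ consists of $L+1$ non-decreasing sequences $(\lambda_{\ell,j})_{j=1}^{n_\ell}\subset\Delta_\ell$ of eigenvalues, repeated according to their finite multiplicities, and*

$$
\lambda_{\ell,j}=\min_{\substack{\mathcal L\subset\operatorname{dom}A\\ \dim\mathcal L=j+\kappa_\ell}}\ \max_{\substack{u\in\mathcal L\\ u\ne0}}\ p_\ell(u),\qquad j=1,\dots,n_\ell,\quad\ell=1,\dots,L+1. \tag{3.6}
$$

*Here $\operatorname{dom}A$ may be replaced by $\mathcal D$. The index shifts $\kappa_\ell$ are finite, and there are $\alpha_{\ell-1}\in\Delta_\ell$ such that*

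$$
\lambda\in\rho(\mathcal S)\quad\text{and}\quad N_-(\mathcal S(\lambda))=\kappa_\ell\qquad\text{for }\lambda\in(c_{\ell-1},\alpha_{\ell-1}). \tag{3.7}
$$

*Moreover:*

i) *$\kappa_1=0$, and for $\ell=1,\dots,L$ and all $\lambda\in\Delta_{\ell+1}$,*

$$
\kappa_{\ell+1}\le N\big(A-G_\ell(c_\ell),c_\ell\big),\qquad \kappa_{\ell+1}\le N_-\Big(Q_\ell\big((A-\lambda)P_\ell-G_\ell(\lambda)\big)Q_\ell\Big). \tag{3.8}
$$

*In particular,*

$$
\kappa_{L+1}\le\operatorname{rank}(P_LQ_L)\le\min\{N(A,c_L),\dim\ker\Gamma_L\}. \tag{3.9}
$$

ii) *$n_{L+1}=\infty$ if and only if $\dim\mathcal H=\infty$, and then $\lambda_{L+1,j}\to+\infty$.*

iii) *For $\ell\le L$, $n_\ell=\infty$ if and only if $\dim\overline{\operatorname{ran}\Gamma_\ell}=\infty$, and then $\lambda_{\ell,j}\nearrow c_\ell$.*

By (3.7), the numbers $\kappa_\ell$ agree with the index shifts defined in [ELT].

*Proof.* By Proposition 3.1, $\kappa_\ell$ is finite and the eigenvalues in $\Delta_\ell$, with multiplicities, are

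$$
\lambda_{\ell,j}=m_{\ell,j+\kappa_\ell},\qquad j=1,\dots,n_\ell .
$$

This is (3.6) with $\mathcal D$ in place of $\operatorname{dom}A$. By (3.2), the space $\mathcal L_{(-\infty,0]}(\mathcal S(\lambda_{\ell,j}))\subset\operatorname{dom}A$ has a subspace of dimension $j+\kappa_\ell$. By (2.1) this subspace is a minimizer, so (3.6) holds as stated. Proposition 3.1 also gives (3.7), with $\alpha_{\ell-1}:=\lambda_{\ell,1}$ if $n_\ell>0$ and with arbitrary $\alpha_{\ell-1}\in\Delta_\ell$ otherwise.

i) We already know that $\kappa_1=0$. By (3.4), there is a subspace $\mathcal M\subset\mathcal D\cap\ker\Gamma_\ell$ of dimension $\kappa_{\ell+1}$ on which $\mathfrak r_\ell\le0$. For $u\in\mathcal M\setminus\{0\}$ and $\lambda\in\Delta_{\ell+1}$,

$$
((A-\lambda)P_\ell u,u)\ <\ \mathfrak a[u]-c_\ell\|u\|^2\ \le\ (G_\ell(c_\ell)u,u)\ \le\ (G_\ell(\lambda)u,u). \tag{3.10}
$$

The first inequality holds because $\lambda>c_\ell$ and the form of $A-c_\ell$ is positive on $\mathcal D\cap\ker P_\ell$. The second is $\mathfrak r_\ell[u]\le0$ with the non-negative contributions of the poles $c_i<c_\ell$ omitted. The third is the monotonicity of $G_\ell$.

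Since $Q_\ell u=u$, Lemma 2.1 turns (3.10) into the two bounds (3.8). For $\ell=L$ we have $G_L=0$, and $Q_L(A-\lambda)P_LQ_L$ has rank at most $\operatorname{rank}(P_LQ_L)$. This gives (3.9).

ii), iii) All index shifts are finite, and the last term in (3.5) is at most $\kappa_{\ell+1}$ by (3.4). So both equivalences follow from Proposition 3.2. By (3.2), only finitely many $\lambda_{\ell,j}$ lie below any given point of $\Delta_\ell$. Hence an infinite sequence tends to $c_\ell$. ∎

**Remark 3.4.** In [ELT], the bounds involving $Q_\ell$ require $\Gamma_\ell$ to have closed range. The argument there establishes the second bound in (3.8) for $\lambda$ near $c_\ell$. In [ELT, (4.5)] it is recorded in the form

$$
\kappa_{\ell+1}\le N\Big(Q_\ell\big(P_\ell AP_\ell-G_\ell(c_\ell)\big)Q_\ell,\ c_\ell\Big). \tag{3.11}
$$

Suppose that $A$ has no eigenvalue $\nu$ with $c_\ell<\nu<0$, which is automatic if $c_\ell\ge0$. Then $(P_\ell AP_\ell u,u)\le\mathfrak a[u]$, and (3.11) follows from the middle inequality in (3.10) and Lemma 2.1.

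Without this proviso, (3.11) can be false. In $\mathbb C^2$ take

$$
A=-I,\qquad c_1=-2,\qquad c_2=-1,\qquad \Gamma_1=\operatorname{diag}(1,0),\qquad\Gamma_2=\operatorname{diag}(0,1).
$$

For $\lambda=-1-t$ with $0<t<1$, we have $\mathcal S(\lambda)=\operatorname{diag}\big(t+\frac1{1-t},\,t-\frac1t\big)$, so $\kappa_2=1$. But $P_1=0$, and for $\ell=1$ the right-hand side of (3.11) is $N(\operatorname{diag}(0,-1),-2)=0$.

## 4. One pole case: two-sided eigenvalue estimates

For completeness we deduce the two-sided estimates of [ELT, Theorem 3.13], by the same monotonicity argument as there. Let $\nu_1\le\nu_2\le\cdots$ be the eigenvalues of $A$, and put

$$
z_{1,2}(s,\gamma):=\frac{s+c_1}2\mp\sqrt{\Big(\frac{s-c_1}2\Big)^2+\gamma},\qquad s\in\mathbb R,\ \gamma\ge0.
$$

**Corollary 4.1.** *Assume* (A) *with $L=1$ and $\Gamma_1=BB^*$. Let $\gamma_-:=\min\sigma(BB^*)$ and $\gamma_+:=\|B\|^2$. Then*

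$$
\begin{aligned}
z_1(\nu_j,\gamma_+)&\le\lambda_{1,j}\le z_1(\nu_j,\gamma_-),&& j=1,\dots,n_1,\\
z_2(\nu_{j+\kappa_2},\gamma_-)&\le\lambda_{2,j}\le z_2(\nu_{j+\kappa_2},\gamma_+),&& j=1,\dots,n_2.
\end{aligned}
$$

*Proof.* For a unit vector $u\in\mathcal D$, solving a quadratic equation gives $p_\ell(u)=z_\ell(\mathfrak a[u],\|B^*u\|^2)$. This remains true if $B^*u=0$, when $p_1(u)$ and $p_2(u)$ are the minimum and the maximum of $\mathfrak a[u]$ and $c_1$.

Both $z_\ell$ are non-decreasing in $s$. In the variable $\gamma$, the function $z_1$ decreases and $z_2$ increases, and we have $\gamma_-\le\|B^*u\|^2\le\gamma_+$.

Every $k$-dimensional subspace of $\operatorname{dom}A$ contains a unit vector orthogonal to the first $k-1$ eigenvectors of $A$, and this vector satisfies $\mathfrak a[u]\ge\nu_k$. All unit vectors in the span of the first $k$ eigenvectors satisfy $\mathfrak a[u]\le\nu_k$. Now apply (3.6). ∎

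## 5. Application to photonic crystals

On the torus $\mathbb T^2$, consider the permittivity $\epsilon=w+b\chi/(c-\lambda)$. Here $b,c>0$, the function $w$ is bounded and uniformly positive, and $\chi$ is the indicator function of an inclusion $\Omega_1$ of positive measure. Transverse magnetic Bloch waves with quasi-momentum $k$ satisfy

$$
-(\nabla+\mathrm ik)^2v=\lambda\epsilon v.
$$

As in [ELT, Section 5], the substitution $u=w^{1/2}v$ leads to (1.1) with

$$
A=w^{-1/2}\big(-(\nabla+\mathrm ik)^2+b\chi\big)w^{-1/2},\qquad \Gamma_1=bc\,\chi/w,\qquad c_1=c.
$$

Since $\Gamma_1$ has infinite rank, Theorem 3.3 shows that eigenvalues accumulate at $c$ from the left. For each fixed $k$, there is a gap to the right of $c$.

Formula (3.4) identifies the index shift. It is the largest dimension of a space of functions $v\in H^1(\mathbb T^2)$ with

$$
v=0\ \text{ a.e. on }\Omega_1,\qquad\int_{\mathbb T^2}|(\nabla+\mathrm ik)v|^2\,\mathrm dx\le c\int_{\mathbb T^2}w|v|^2\,\mathrm dx.
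$$

Thus $\kappa_2$ counts the Bloch eigenvalues $\le c$ of the crystal whose inclusion is replaced by a perfect conductor. In particular, it does not depend on $b$. The two different values computed in [ELT, Tables 2 and 3], for data that differ only in $b$, therefore cannot both be the index shift of $\mathcal S$.
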